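# A short proof of norm inflation for the cubic hyperbolic NLS on $\mathbb T^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Wang proved that the cubic hyperbolic Schrödinger equation on $\mathbb T^2$ exhibits norm inflation at the origin in $H^s$ exactly when $s\le\frac12$ and $s\ne0$. We give a short proof. For $s<0$ we compute one mean value. For $0<s\le\frac12$, endpoint included, we use a first-order Taylor expansion and Fatou's lemma. We also prove the converse directly, without quoting a well-posedness theorem.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and consider

$$
i\partial_tu+(\partial_x^2-\partial_y^2)u+|u|^2u=0,\qquad (x,y)\in\mathbb T^2. \tag{1}
$$

Tori carry normalized Lebesgue measure. We write $\langle k\rangle=(1+|k|^2)^{1/2}$ and $\|f\|_{H^s}^2=\sum_k\langle k\rangle^{2s}|\hat f(k)|^2$.

Equation (1) exhibits *norm inflation at the origin in $H^s$* if, for every $\varepsilon>0$, there are a smooth solution $u$ and a time $t\in(0,\varepsilon)$ such that

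$$
\|u(0)\|_{H^s}<\varepsilon,\qquad \|u(t)\|_{H^s}>\varepsilon^{-1}.
$$

**Theorem 1** (Shen–Wang [11]). *Equation (1) exhibits norm inflation at the origin in $H^s(\mathbb T^2)$ if and only if $s\in(-\infty,0)\cup(0,\frac12]$.*

### Previous work

Wang [13] proved that (1) is locally well-posed for $s>\frac12$; see also Godet–Tzvetkov [7]. The solution map fails to be $C^3$ for $s<\frac12$ (Wang [13]) and for $s=\frac12$ (Liu–Zheng [10]).

The only proof of Theorem 1 that I know is the one in [11]. It uses thirteen lemmas and propositions, and three constructions:

- For $s<0$, the data live on two frequency boxes. The solution is compared with an ODE flow through Fourier–Lebesgue estimates. The parameters are chosen separately for $s>-1$, $s=-1$ and $s<-1$.
- For $0<s<\frac12$, the proof uses exact solutions depending only on $x-y$. It needs pointwise bounds on the Dirichlet kernel and its derivative, and a finite-difference estimate.
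- For $s=\frac12$, the proof uses such solutions with profile $\sum_{k=1}^Ne^{ikz}/k$. It needs asymptotics of this sum on logarithmic scales, and the double-integral formula for the $\dot H^{1/2}$ norm.

The case $s>\frac12$ is quoted there from [13].

### What is new

The contribution of this note is the proof. Norm inflation follows from two properties of the curve $\gamma(r)=re^{itr^2}$:

- It does not preserve the condition of having mean zero. This settles all $s<0$.
- Its derivative is unbounded. This settles all $0<s\le\frac12$.

No approximation of the PDE, kernel asymptotics or difference characterization of Sobolev norms is needed, and the endpoint requires no separate argument. Section 2 below replaces Sections 2–5 of [11]. It also gives slightly more than Theorem 1 asserts: the time $t>0$ can be prescribed and the data are real-valued.

Section 3 proves the converse. A reader willing to quote [13], as [11] does, needs only its first paragraph. The only result we quote, beyond basic analysis, is the textbook product inequality (6), and it is used only for $s>\frac12$.

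### Sources of the ideas

The exact solutions (2) are those used for $s>0$ in [11]. Their linear versions appear in [7, 13]. The use of the dispersionless ODE to prove ill-posedness follows Christ–Colliander–Tao [5]. Transfer to the zero mode in negative Sobolev spaces appears in [4, 6].

The argument for $s>0$ is guided by a classical principle: a function that acts by composition on a Sobolev space of positive order containing unbounded functions must be globally Lipschitz. See Igari [8] and the survey [2]. High-frequency perturbations of a fixed background are used in a similar spirit for the Euler equation by Koch [9] and Bourgain–Li [1].

Section 3 follows the scheme of Burq–Gérard–Tzvetkov [3] and Godet–Tzvetkov [7], with Weyl differencing in place of their semiclassical dispersive estimate.

## 2. Norm inflation for $s\le\frac12$, $s\neq0$

The operator $\partial_x^2-\partial_y^2$ annihilates every function of $x-y$. Hence, for real $f\in C^\infty(\mathbb T)$,

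$$
u(t,x,y)=f(x-y)\,e^{itf(x-y)^2} \tag{2}
$$

is a global smooth solution of (1).

If $v$ is a function on $\mathbb T$, then $v(x-y)$ has Fourier coefficient $\hat v(k)$ at $(k,-k)$ and no other modes. Its $H^s(\mathbb T^2)$ norm therefore lies within a factor $2^{|s|/2}$ of $\|v\|_{H^s(\mathbb T)}$. So the "if" part of Theorem 1 follows from the next proposition, applied with $t=\varepsilon/2$, $\delta=2^{-|s|/2}\varepsilon$ and $M=1/\delta$.

**Proposition 2.** *Let $s\le\frac12$, $s\ne0$, and let $t,\delta,M>0$. Put $\gamma(r)=re^{itr^2}$ for $r\in\mathbb R$. There is a real $f\in C^\infty(\mathbb T)$ such that*

$$
\|f\|_{H^s}<\delta,\qquad \|\gamma(f)\|_{H^s}>M.
$$

In both cases below, $f=f_N$ for a large integer $N$. All other choices are made before $N$.

### Proof for $s<0$

Choose $A>M$ with $e^{3itA^2}=-1$. Let $q$ equal $2A$ on one third of $\mathbb T$ and $-A$ on the rest. Then

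$$
\int_{\mathbb T}q=0,\qquad
\Big|\int_{\mathbb T}\gamma(q)\Big|=\frac{2A}3\,\big|e^{4itA^2}-e^{itA^2}\big|=\frac{4A}3>M.
$$

The mollifications of $q$ have mean zero, are bounded by $2A$, and converge to $q$ almost everywhere. By dominated convergence, one of them is a smooth real function $p$ with $\int p=0$ and $|\int\gamma(p)|>M$.

Set $f_N(z)=p(Nz)$. Its frequencies are nonzero multiples of $N$, so

$$
\|f_N\|_{H^s}\le N^s\|p\|_{L^2}\longrightarrow0 .
$$

Every Sobolev norm dominates the zeroth Fourier coefficient, so for all $N$,

$$
\|\gamma(f_N)\|_{H^s}\ge\Big|\int_{\mathbb T}\gamma(f_N)\Big|=\Big|\int_{\mathbb T}\gamma(p)\Big|>M. \qquad\square
$$

### Proof for $0<s\le\frac12$

**The data.** Let

$$
a(z)=c\sum_{k=2}^K\frac{\cos kz}{k\log k}.
$$

Since $s\le\frac12$ and $\sum 1/(k\log^2k)<\infty$, we can fix $c>0$ so that $\|a\|_{H^s}<\delta/2$ for every $K$. Since $\sum1/(k\log k)=\infty$ and $|\gamma'(r)|=|1+2itr^2|\to\infty$ as $r\to\infty$, we can then fix $K$ so that $|\gamma'(a(0))|>4M/\delta$.

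Choose a real $b\in C^\infty(\mathbb T)$ with $\|b\|_{L^2}=\delta/2$, supported in the nonempty open set where $|\gamma'(a)|>4M/\delta$. The smooth function $g=\gamma'(a)\,b$ satisfies $\|g\|_{L^2}>2M$. Set

$$
f_N(z)=a(z)+N^{-s}b(z)\cos Nz .
$$

**The data are small.** Since $\langle k\pm N\rangle/N\le2\langle k\rangle$, dominated convergence gives

$$
\|N^{-s}b\,e^{\pm iNz}\|_{H^s}^2=\sum_k\Big(\frac{\langle k\pm N\rangle}{N}\Big)^{2s}|\hat b(k)|^2\longrightarrow\|b\|_{L^2}^2 .
$$

Hence $\limsup_N\|f_N\|_{H^s}\le\|a\|_{H^s}+\delta/2<\delta$.

**The solution is large.** The functions $f_N$ are bounded uniformly in $N$, so Taylor's formula gives

$$
\gamma(f_N)=\gamma(a)+N^{-s}g\cos Nz+O(N^{-2s})
$$

uniformly on $\mathbb T$. Fix $k\in\mathbb Z$, take the Fourier coefficient at $N+k$, and multiply by $N^s$:

$$
N^s\,\widehat{\gamma(f_N)}(N+k)=N^s\,\widehat{\gamma(a)}(N+k)+\tfrac12\hat g(k)+\tfrac12\hat g(2N+k)+O(N^{-s}).
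$$

The right side tends to $\frac12\hat g(k)$, because $\gamma(a)$ and $g$ are fixed smooth functions and $s>0$. Also $\langle N+k\rangle/N\to1$. Fatou's lemma for series now gives

$$
\liminf_{N\to\infty}\|\gamma(f_N)\|_{H^s}^2
=\liminf_{N\to\infty}\sum_k\langle N+k\rangle^{2s}\big|\widehat{\gamma(f_N)}(N+k)\big|^2
\ge\frac14\sum_k|\hat g(k)|^2>M^2. \qquad\square
$$

## 3. No norm inflation for $s=0$ or $s>\frac12$

Multiply (1) by $\bar u$, integrate over $\mathbb T^2$ and take imaginary parts. This shows that $\|u(t)\|_{L^2}$ is constant, which excludes $s=0$.

For $s>\frac12$ we need only an a priori bound on smooth solutions. Let $S(t)=e^{it(\partial_x^2-\partial_y^2)}$, which is unitary on every $H^s(\mathbb T^2)$.

**Lemma 3.** *For $s>\frac12$ and $\varphi\in C^\infty(\mathbb T^2)$,*

$$
\|S(t)\varphi\|_{L^2([0,1];L^\infty)}\lesssim_s\|\varphi\|_{H^s}.
$$

*Proof.* For $N\ge1$, let $P_N$ be the projection onto frequencies in $[-N,N]^2$. The operator $S(t)P_N$ is convolution with $G(t,x)\overline{G(t,-y)}$, where

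$$
G(t,x)=\sum_{|m|\le N}e^{i(mx-m^2t)}.
$$

Expand $|G|^2$ as a sum over pairs $(m+h,m)$. For fixed $h$, the sum over $m$ is a geometric series with ratio $e^{-2iht}$ and at most $2N+1$ terms, each of modulus one. Therefore

$$
\sup_x|G(t,x)|^2\le W(t):=\sum_{|h|\le2N}\min\Big(2N+1,\frac1{|\sin ht|}\Big). \tag{3}
$$

In particular, $\|S(t)P_N\|_{L^1\to L^\infty}\le W(t)$.

Integrate (3) over $[-\pi,\pi]$. The term $h=0$ contributes $O(N)$. By periodicity, every other term contributes the same amount as $h=1$, namely $O(\log 2N)$. Thus

$$
\int_{-\pi}^{\pi}W(t)\,dt\lesssim N\log 2N. \tag{4}
$$

We now use the $TT^*$ argument. For bounded measurable $F$ on $[0,1]\times\mathbb T^2$, Young's inequality and (4) give

$$
\begin{aligned}
\Big\|\int_0^1S(-t)P_NF(t)\,dt\Big\|_{L^2}^2
&=\int_0^1\!\!\int_0^1\big(S(t-\tau)P_NF(\tau),F(t)\big)_{L^2}\,d\tau\,dt\\
&\le\int_0^1\!\!\int_0^1W(t-\tau)\,\|F(\tau)\|_{L^1}\|F(t)\|_{L^1}\,d\tau\,dt\\
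&\lesssim (N\log2N)\,\|F\|_{L^2([0,1];L^1)}^2 .
\end{aligned}
$$

By duality,

$$
\|S(t)P_N\varphi\|_{L^2([0,1];L^\infty)}\lesssim(N\log2N)^{1/2}\|\varphi\|_{L^2}. \tag{5}
$$

Write $\varphi=\sum_{j\ge0}\varphi_j$, where $\varphi_0=P_1\varphi$ and $\varphi_j=(P_{2^j}-P_{2^{j-1}})\varphi$ for $j\ge1$. Then $\|\varphi_j\|_{L^2}\lesssim_s2^{-js}\|\varphi\|_{H^s}$. Apply (5) to $\varphi_j$ with $N=2^j$ and sum over $j$. The resulting series $\sum_j(j+1)^{1/2}2^{j(1/2-s)}$ converges because $s>\frac12$. $\square$

We also use the standard product inequality, valid for $s\ge0$:

$$
\|vw\|_{H^s}\lesssim_s\|v\|_{L^\infty}\|w\|_{H^s}+\|v\|_{H^s}\|w\|_{L^\infty}. \tag{6}
$$

See [12, Lemma A.8] for $\mathbb R^d$. The periodic case follows by multiplying by smooth cutoffs. Applying (6) twice gives $\||u|^2u\|_{H^s}\lesssim_s\|u\|_{L^\infty}^2\|u\|_{H^s}$.

**End of the proof of Theorem 1.** Let $s>\frac12$, and let $u$ be a smooth solution of (1) on $[0,T_0]$ with $T_0\le1$. For $0\le T\le T_0$, put

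$$
X(T)=\|u(0)\|_{H^s}+\int_0^T\big\|(|u|^2u)(\tau)\big\|_{H^s}\,d\tau .
$$

Duhamel's formula reads

$$
u(t)=S(t)u(0)+i\int_0^tS(t)S(-\tau)(|u|^2u)(\tau)\,d\tau .
$$

By unitarity, Lemma 3 and Minkowski's inequality,

$$
\sup_{0\le t\le T}\|u(t)\|_{H^s}\le X(T),\qquad \|u\|_{L^2([0,T];L^\infty)}\lesssim_sX(T).
$$

Together with the product inequality, these bounds give

$$
X(T)\le\|u(0)\|_{H^s}+C_sX(T)^3,
$$

where $C_s$ depends only on $s$.

Fix $\varepsilon\in(0,\frac12)$ with $8C_s\varepsilon^2<1$, and suppose that $\|u(0)\|_{H^s}<\varepsilon$. The continuous function $X$ starts below $\varepsilon$. It cannot take the value $2\varepsilon$, since that would give $2\varepsilon\le\varepsilon+8C_s\varepsilon^3<2\varepsilon$. Hence $\|u(t)\|_{H^s}<2\varepsilon<\varepsilon^{-1}$ throughout $[0,T_0]$, and there is no norm inflation. $\square$
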